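\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defect}{\operatorname{def}}

\begin{document}
\title{Eliminating All Absorbing Sets up to a Power of the Length in Separable Circulant-Based LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A separable circulant-based (SCB) LDPC code is formed by selecting $r$ row groups and $c$ column groups of the array code with prime circulant size $p$. Known design methods either remove a short list of absorbing sets for small $r$, or guarantee a large distance only when $c$ is tiny compared with $p$. This paper determines, up to a polylogarithmic factor in the exponent, how large the smallest absorbing set can be made while keeping $c\ge p^{1-\delta}$ column groups, for any fixed $\delta>0$.

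For every large $r$ and every prime $p\ge 2^{Cr\log^2 r}$, an explicit selection makes the smallest absorbing set, the stopping distance and the minimum distance all at least $2^{\Omega(r/\log r)}$. No circulant-based code with $c>r$ can exceed $\min\{2p,(r+1)!\}$. With column weight $(\log p)^{1+\alpha}$, for any fixed $0<\alpha<1$, all three quantities become a positive power of the code length. The Tanner graphs are lossless expanders up to these sizes, so bit flipping corrects a proportional number of worst-case errors. The proof replaces the case analysis of configurations by one determinant over a cyclotomic function field.
\end{abstract}

\begin{IEEEkeywords}
Absorbing set, error floor, quasi-cyclic LDPC codes, lossless expander, cyclotomic function field.
\end{IEEEkeywords}

\section{Introduction}

The error floor of a low-density parity-check (LDPC) code under practical iterative decoding is largely caused by small subgraphs of its Tanner graph, in particular by absorbing sets \cite{richardson,dolecek}. High-rate applications favor parity-check matrices built from circulants. It is therefore natural to ask how many absorbing sets a high-rate circulant design can avoid.

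Wang, Dolecek and Wesel \cite{WDW} studied this question for separable circulant-based (SCB) codes, which are specified by a column weight $r$, a prime circulant size $p$, and a selection of $r$ row groups and $c\le p$ column groups. Their cycle consistency matrix tests a given configuration against a given selection. With it they removed the smallest absorbing sets for $r=5$ by choosing the rows, and for $r=4$ by also deleting columns. The method treats one configuration at a time. It does not say how large the smallest absorbing set can become as $r$ grows, how large $p$ must be, or how many columns must be given up.

This paper addresses the three questions together. Fix $\delta>0$, and require that at least $p^{1-\delta}$ column groups be kept. The length is then at least $p^{2-\delta}$, while no code of girth 6 with the same column weight and number of checks has length above $O(p^2)$. Let $a_{\min}$ be the size of the smallest absorbing set. We give explicit row and column selections with
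\begin{align}
a_{\min}&\ge 2^{\Omega(r/\log r)} &&\text{for all large $r$ and all primes } p\ge 2^{Cr\log^2 r},\label{eq:intro1}\\
a_{\min}&\ge p^{\Omega(1)} &&\text{for all large primes $p$, with } r=\lfloor(\log p)^{1+\alpha}\rfloor.\label{eq:intro2}
\end{align}
Here $0<\alpha<1$ is arbitrary, and the constants depend only on $\delta$ and $\alpha$. The same bounds hold for the stopping distance, the minimum distance, and the number of errors that bit flipping always corrects.

Every circulant-based code with $c>r$ has $a_{\min}\le\min\{2p,(r+1)!\}$. Hence \eqref{eq:intro1} is optimal up to a factor $O(\log^2 r)$ in the exponent, and the logarithm of the circulant size is within a factor $O(\log^3 r)$ of what is necessary. In \eqref{eq:intro2} the circulant size is optimal up to a constant power, and the exponent $1+\alpha$ in the column weight cannot be replaced by a number below 1. In particular, separability and high rate cost at most a polylogarithmic factor in $\log a_{\min}$.

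Section~\ref{sec:prior} reviews earlier work. Section~\ref{sec:scb} introduces multiplier systems, which are families of subspaces in a truncated polynomial ring, and shows that each multiplier system yields an SCB code whose small sets expand almost perfectly. Section~\ref{sec:cyclo} constructs multiplier systems from cyclotomic function fields and ends with the main theorem. Section~\ref{sec:abs} derives \eqref{eq:intro1} and \eqref{eq:intro2}. Section~\ref{sec:disc} discusses what remains open, and Section~\ref{sec:concl} concludes. Logarithms are to base 2 unless a base is shown.

\section{Absorbing sets, distance and expansion}\label{sec:prior}

SCB codes include the array codes of Fan \cite{fan} and the quasi-cyclic codes of Tanner \textit{et al.} \cite{tanner}. One way to remove small harmful subgraphs from such codes is to raise the girth by deleting column groups \cite{MKL}. Girth gives lower bounds on trapping sets \cite{CNVM}. However, a full array of circulants has girth at most 12 \cite{fossorier}, so these bounds are only polynomial in $r$. Another way is to search for exponents that avoid a list of target structures \cite{WDW,nguyen,karimi}. This works well for small parameters but gives no asymptotic guarantee.

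The minimum distance of a full array of circulants with $c>r$ is at most $(r+1)!$ \cite{MD,SV}. Kasai \cite{kasai} recently proved that this value is attained for every fixed $r$ and $c$ once the circulant size is large enough. His explicit exponent matrix is separable, and his distance is larger than ours. The circulant size that he requires is about $((r+1)!)^{rc}$, so $c$ is at most logarithmic in $p$. His random construction likewise keeps $r$ and $c$ fixed. The present paper has $c\ge p^{1-\delta}$, and it controls all trapping sets as well as codewords.

Quasi-cyclic codes with linear distance exist at every fixed rate if zero blocks are allowed \cite{PK,JMOPT}. Those codes are lifts of sparse base graphs and are not full arrays. In discrete tomography, Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'y and \v{S}kovro\v{n} \cite{MPS} showed that $r$ generic directions in the real plane determine every set of $2^{\Omega(r/\log r)}$ points from its line sums. This is a characteristic-zero analogue of a distance bound for SCB codes. The difficulty in our setting is to work modulo a prime whose logarithm is nearly linear in $r$.

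We obtain our bounds through vertex expansion, following Sipser and Spielman \cite{SS}. Explicit lossless expanders with polynomial imbalance were constructed by Guruswami, Umans and Vadhan \cite{GUV} and by Kalev and Ta-Shma \cite{KT}. Their graphs are not arrays of circulants. For $V$ variable nodes and sets of size $V^{\Omega(1)}$, their column weight is $(\log V)^{2+\alpha}$, compared with $(\log V)^{1+\alpha}$ here.

Several of our tools come from that line of work. Replacing high powers by correlated functions of low degree is the idea of Parvaresh and Vardy \cite{PV}, also used in \cite{GUV}. Guruswami and Rudra \cite{GR} realized these functions by folding, and Guruswami \cite{gur} obtained folding from the Frobenius automorphism of a cyclotomic function field. Derivatives are used in \cite{KT}. Counting the zeros of a determinant is the method of Guruswami and Kopparty \cite{GK} for subspace designs. It was carried to cyclotomic fields in \cite{GXY} and to Parvaresh--Vardy codes on curves in \cite{CDG}. Those determinants concern linear subspaces. Ours concerns arbitrary sets and has monomials as its columns, as in the determinant method of Bombieri and Pila \cite{BP}. Encoding products through a function field goes back to \cite{CC}. What this paper adds is an expansion bound for arbitrary sets with respect to \emph{ideals}, with nearly the best possible number of ideals, and a transfer of that bound to multiplication modulo $p$.

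\section{SCB codes and multiplier systems}\label{sec:scb}

Section~\ref{sec:codes} defines SCB codes, and Section~\ref{sec:lossless} relates absorbing sets to expansion. Section~\ref{sec:mult} introduces multiplier systems. Section~\ref{sec:transfer} turns a multiplier system into a row selection and a column selection.

\subsection{Separable circulant-based codes}\label{sec:codes}

\begin{definition}[SCB Code, cf.\ \cite{WDW}]
Let $p$ be prime. Let $g_r(0),\dots,g_r(r-1)$ be distinct residues modulo $p$ (the row selection), and let $g_c(0),\dots,g_c(c-1)$ be distinct residues modulo $p$ (the column selection). The binary SCB code has a variable node $(j,y)$ for each $0\le j<c$ and $y\in\Z/p\Z$. This node is adjacent to the $r$ check nodes
\begin{equation}\label{eq:adj}
\bigl(i,\;y+g_r(i)g_c(j)\bmod p\bigr),\qquad 0\le i<r.
\end{equation}
If $g_r(i)g_c(j)$ is replaced by an arbitrary function of $(i,j)$, the code is called circulant-based. \hfill$\blacksquare$
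\end{definition}

An SCB code has length $cp$, rate at least $1-r/c$, and girth at least 6. Adding a constant to the second coordinate of every node is an automorphism of its Tanner graph.

\subsection{Absorbing sets and lossless expansion}\label{sec:lossless}

Write $\Gamma(S)$ for the set of checks adjacent to a set $S$ of variable nodes. A check is \emph{odd} for $S$ if it has an odd number of neighbors in $S$. A nonempty $S$ is an \emph{absorbing set} if each of its nodes has fewer than $r/2$ odd checks. It is a \emph{stopping set} if no check has exactly one neighbor in $S$. Let $a_{\min}$ and $s_{\min}$ be the smallest sizes of these sets, and let $d_{\min}$ be the minimum distance.

\begin{lemma}\label{lem:upper}
Every circulant-based code with $c>r$ satisfies $\max\{a_{\min},s_{\min}\}\le d_{\min}\le\min\{2p,(r+1)!\}$.
\end{lemma}

\textit{Proof:} The support of a nonzero codeword is both an absorbing set and a stopping set. The union of two full column groups supports a codeword of weight $2p$. The bound $d_{\min}\le(r+1)!$ is due to MacKay and Davey \cite{MD}; see also \cite{SV}. \hfill$\blacksquare$

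\begin{definition}[Lossless Code]
Let $K\ge2$ be an integer. A code of column weight $r$ is $(K,\eps)$-lossless if $|\Gamma(S)|\ge(1-\eps)r|S|$ for every set $S$ of at most $K$ variable nodes. \hfill$\blacksquare$
\end{definition}

The next lemma is the standard argument of \cite{SS}. Serial bit flipping repeatedly flips one bit that has more than $r/2$ unsatisfied checks.

\begin{lemma}\label{lem:conseq}
In a $(K,\eps)$-lossless code with $\eps<1/4$, every set $S$ with $|S|\le K$ has at least $(1-2\eps)r|S|$ odd checks. Moreover $a_{\min},s_{\min},d_{\min}>K$, and serial bit flipping corrects every pattern of at most $K/2$ errors.
\end{lemma}

\textit{Proof:} Suppose $1\le|S|\le K$, and let $u$ checks have exactly one neighbor in $S$. Counting edges gives $u+2(|\Gamma(S)|-u)\le r|S|$, so $u\ge(1-2\eps)r|S|>r|S|/2$. Some node of $S$ therefore has more than $r/2$ such checks. This gives the bounds on $a_{\min}$, $s_{\min}$ and $d_{\min}$.

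During decoding, the number of unsatisfied checks starts at no more than $rK/2$ and strictly decreases. Hence the error set, whose size changes by one at each step, never has size $K$. The decoder cannot stop at a nonempty error set of smaller size. \hfill$\blacksquare$

\subsection{Multiplier systems}\label{sec:mult}

Let $h$ be a prime, which will be much smaller than $p$, and let $R=\F_h[X]/(X^n)$. For a subset $Y$ and a subgroup $H$ of an abelian group, $|Y/H|$ denotes the number of cosets of $H$ that meet $Y$.

\begin{definition}[Multiplier System]\label{def:mult}
Let $B,K\ge2$ be integers and let $\Delta>0$. An $(r,B,K,\Delta)$ multiplier system in $R$ consists of a subspace $\cC\subset R$ of dimension $(1-1/B)n$ and distinct elements $t_0,\dots,t_{r-1}\in R$ with two properties. First, $t_iz\ne0$ for all $i$ and all nonzero $z\in\cC$. Second, every $Y\subset R$ with $1\le|Y|\le K$ satisfies
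\begin{equation}\label{eq:defect}
\defect(Y):=\sum_{i=0}^{r-1}\bigl(|Y|-|Y/t_i\cC|\bigr)\le\Delta\,|Y|\,\frac{\log|Y|}{\log K}.
\end{equation}
\hfill$\blacksquare$
\end{definition}

The factor $\log|Y|$ in \eqref{eq:defect} allows the bound to be applied at many scales without loss. For this purpose we need a weighted form.

\begin{lemma}\label{lem:weighted}
Let $z_1,\dots,z_k\in R$ be distinct, with $k\le K$ and with weights $\mu_1\ge\dots\ge\mu_k>0$ of sum $\mu$. Call $z_s$ secondary for $i$ if some $z_{s'}$ with $s'<s$ lies in the same coset of $t_i\cC$. Then
\[
\sum_{i=0}^{r-1}\ \sum_{z_s\text{ secondary for }i}\mu_s\le\frac{2\Delta}{\log K}\sum_{s=1}^k\mu_s\log\frac{\mu}{\mu_s}.
\]
\end{lemma}

\textit{Proof:} Put $Y_s=\{z_1,\dots,z_s\}$ and $\mu_{k+1}=0$. The element $z_s$ is secondary for exactly $\defect(Y_s)-\defect(Y_{s-1})$ indices $i$. Summation by parts shows that the left side equals $\sum_s(\mu_s-\mu_{s+1})\defect(Y_s)$. By \eqref{eq:defect}, this is at most
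\[
\frac{\Delta}{\log K}\sum_s(\mu_s-\mu_{s+1})\,s\log s=\frac{\Delta}{\log K}\sum_s\mu_s\bigl(s\log s-(s-1)\log(s-1)\bigr),
\]
where $0\log0=0$. The last bracket is at most $2\log s$, since it vanishes for $s=1$ and since $(s/(s-1))^{s-1}\le s$ for $s\ge2$. Finally, $s\le\mu/\mu_s$. \hfill$\blacksquare$

\subsection{A sufficient condition for expansion}\label{sec:transfer}

Fix a multiplier system and $0<\eps<1$. Put $\nu=n(B+1)$, and let $p$ be a prime with
\begin{equation}\label{eq:pbound}
p\ge\bigl(8\nu nh^2/\eps\bigr)^{B\nu}.
\end{equation}
We write integers with $\nu$ digits in base $b=\lfloor p^{1/\nu}\rfloor$, so that $b^\nu\le p<(b+1)^\nu$. Let $w$ be the largest integer such that $E:=nh^{w+1}$ is at most $\eps b/(4\nu)$. By the maximality of $w$ and by \eqref{eq:pbound},
\begin{equation}\label{eq:w}
h^w>\frac{\eps b}{4\nu nh^2}\ge\frac{\eps(b+1)}{8\nu nh^2}\ge(b+1)^{1-1/B}.
\end{equation}
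In particular $w\ge1$.

For $z\in R$, let $\tilde z\in\Z[X]$ be its lift with degree below $n$ and coefficients in $\{0,\dots,h-1\}$. A \emph{column polynomial} is a polynomial
\begin{equation}\label{eq:column}
x=\sum_{\beta=0}^{B-1}\sum_{u=0}^{w-1}h^uX^{n\beta}\,\tilde z_{\beta,u},\qquad z_{\beta,u}\in\cC.
\end{equation}
It has degree below $nB$ and coefficients in $[0,h^w)$, and it determines the elements $z_{\beta,u}$.

The row selection is $g_r(i)=\tilde t_i(b)$. The column selection lists the integers $x(b)$ for all column polynomials $x$. Since $h\le h^w<b$, each of the two selections consists of distinct integers in $[0,p)$. We thus obtain an SCB code, and we label its column groups by the polynomials $x$.

Call a residue modulo $p$ \emph{safe} if it is represented by $y(b)$, where $y\in\Z[X]$ has degree below $\nu$ and coefficients in $[0,b-E)$. A variable node is safe if its second coordinate is safe, and we then identify it with the pair of polynomials $(x,y)$.

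\begin{lemma}\label{lem:carry}
At least $(1-\eps/2)p$ residues are safe. Two safe nodes $(x,y)$ and $(x',y')$ share a check in row group $i$ if and only if $y+\tilde t_ix=y'+\tilde t_ix'$ in $\Z[X]$.
\end{lemma}

\textit{Proof:} The fraction of safe residues is
\[
\frac{(b-E)^\nu}{p}\ge\Bigl(\frac{b-E}{b+1}\Bigr)^{\nu}\ge1-\frac{2\nu E}{b}\ge1-\frac{\eps}{2}.
\]
The product $\tilde t_ix$ has degree below $\nu$ and coefficients in $[0,E)$. Thus $y+\tilde t_ix$ has degree below $\nu$ and coefficients in $[0,b)$. Its value at $b$ lies in $[0,p)$ and determines the polynomial. By \eqref{eq:adj}, this value is the label of the check. \hfill$\blacksquare$

\begin{lemma}\label{lem:tree}
Let $S$ be a set of at most $K$ pairs $(x,y)$, where $x$ is a column polynomial and $y\in\Z[X]$. Put $\pi_i(x,y)=y+\tilde t_ix$. Then
\[
\sum_{i=0}^{r-1}\bigl(|S|-|\pi_i(S)|\bigr)\le2\Delta|S|.
\]
\end{lemma}

\textit{Proof:} For $0\le\beta<B$ and $0\le u\le w$, let $I_{\beta,u}$ be the ideal of $\Z[X]$ generated by $h^uX^{n\beta}$ and $X^{n(\beta+1)}$. These ideals form a chain
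\[
\Z[X]=I_{0,0}\supset I_{0,1}\supset\dots\supset I_{0,w}\supset I_{1,0}\supset\dots\supset I_{B-1,w}.
\]
A \emph{level} is a pair $(\beta,u)$ with $u<w$, and levels are ordered lexicographically. At each level, division by $h^uX^{n\beta}$ identifies $I_{\beta,u}/I_{\beta,u+1}$ with $R$ as a $\Z[X]$-module.

Suppose that distinct pairs $(x,y)$ and $(x',y')$ have the same image under $\pi_i$. Then $x\ne x'$. Let $(\beta,u)$ be the first level at which their representations \eqref{eq:column} differ. Then $x-x'$ lies in $I_{\beta,u}$, and its image in $R$ is a nonzero element of $\cC$. Since $y'-y=\tilde t_i(x-x')$, we conclude that
\begin{equation}\label{eq:split}
y'-y\in I_{\beta,u}\setminus I_{\beta,u+1},\qquad\text{and the image of $y'-y$ in $R$ lies in }t_i\cC.
\end{equation}

At each level $(\beta,u)$, partition $S$ into \emph{cells} according to $y\bmod I_{\beta,u}$. Partition each cell $U$ into \emph{parts} according to $y\bmod I_{\beta,u+1}$. After a base point is subtracted, the parts of $U$ are labeled by distinct elements of $R$. Give each part its cardinality as weight, and order the parts as in Lemma~\ref{lem:weighted}. The cells and parts that contain a given element of $S$ form a decreasing chain. Summing over the cells of all levels, we therefore have
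\begin{equation}\label{eq:telescope}
\sum_U\ \sum_{P\text{ part of }U}|P|\log\frac{|U|}{|P|}\le|S|\log|S|.
\end{equation}

Fix $i$ and a nonempty fiber $\Phi$ of $\pi_i$ in $S$. Consider the number of residue classes of the coordinates $y$ of $\Phi$ modulo the successive ideals of the chain. By \eqref{eq:split}, this number starts at 1, ends at $|\Phi|$, and does not change between $I_{\beta,w}$ and $I_{\beta+1,0}$. Hence
\[
|\Phi|-1=\sum_{U:\,U\cap\Phi\ne\emptyset}\bigl(k_U(\Phi)-1\bigr),
\]
where $k_U(\Phi)$ is the number of parts of $U$ that meet $\Phi$. Again by \eqref{eq:split}, the labels of these parts lie in one coset of $t_i\cC$. So at least $k_U(\Phi)-1$ of them are secondary for $i$, and each of those contains an element of $\Phi$.

The fibers are disjoint. It follows that $|S|-|\pi_i(S)|=\sum_\Phi(|\Phi|-1)$ is at most the total weight, over all cells, of the parts that are secondary for $i$. Now sum over $i$, apply Lemma~\ref{lem:weighted} in each cell, and use \eqref{eq:telescope}. The result is at most $2\Delta|S|\log|S|/\log K\le2\Delta|S|$. \hfill$\blacksquare$

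\begin{theorem}\label{thm:transfer}
Suppose that $R$ contains an $(r,B,K,\Delta)$ multiplier system with $r\ge4\Delta/\eps$. For every prime $p$ satisfying \eqref{eq:pbound}, the SCB code defined above has $c\ge p^{1-3/B}$ column groups and is $(K,\eps)$-lossless.
\end{theorem}

\textit{Proof:} We have $c=|\cC|^{Bw}=(h^w)^{n(B-1)}$. By \eqref{eq:w},
\[
c\ge(b+1)^{n(B-1)^2/B}\ge p^{(B-1)^2/(B(B+1))}\ge p^{1-3/B}.
\]
Let $S$ be a set of at most $K$ variable nodes. A uniformly random cyclic shift makes each node safe with probability at least $1-\eps/2$, and it preserves $|\Gamma(S)|$. We may therefore assume that the set $S'$ of safe nodes of $S$ has size at least $(1-\eps/2)|S|$. Lemmas~\ref{lem:carry} and~\ref{lem:tree} give
\[
|\Gamma(S)|\ge\sum_i|\pi_i(S')|\ge(r-2\Delta)|S'|\ge(1-\eps/2)^2r|S|\ge(1-\eps)r|S|.
\]
\hfill$\blacksquare$

\section{Analytical results for cyclotomic multipliers}\label{sec:cyclo}

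This section constructs multiplier systems. Throughout, $h$ is a prime, $\ell\ge1$ and $B\ge4$ are integers, and
\begin{equation}\label{eq:params}
Q=h^\ell\ge80B\ell,\qquad N=Q-1,\qquad d=3B\ell,\qquad m=\Bigl\lfloor\frac{Q}{80B\ell}\Bigr\rfloor,\qquad K=h^m,\qquad r\le Q^3.
\end{equation}
Sections~\ref{sec:field} and~\ref{sec:deriv} describe the function field and its derivatives. Section~\ref{sec:det} proves the central inequality. Section~\ref{sec:system} converts it into a multiplier system, and Section~\ref{sec:summary} states the main theorem.

\subsection{The function field}\label{sec:field}

The Carlitz polynomials $C_G(Z)$, for $G\in\F_h[T]$, are defined by $C_1(Z)=Z$, $C_{TG}(Z)=C_G(Z)^h+TC_G(Z)$, and $\F_h$-linearity in $G$. Choose a monic primitive polynomial $M\in\F_h[T]$ of degree $\ell$, so that $T$ generates the multiplicative group of the field $\F_h[T]/(M)$. Let $\lambda$ be a nonzero root of $C_M$. Put $F=\F_h(T,\lambda)$, and let $\cO$ be the integral closure of $\F_h[T]$ in $F$.

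We use the following facts, due to Carlitz and Hayes \cite{hayes}; see \cite[Ch.~12]{rosen} or \cite[Sec.~2]{gur}.
\begin{itemize}
\item[(F1)] The extension $F/\F_h(T)$ is cyclic of degree $N$. Its Galois group is generated by an automorphism $\sigma$ with $\sigma\lambda=\lambda^h+T\lambda$, and $\cO=\F_h[T,\lambda]$.
\item[(F2)] Every finite prime other than $M$ is unramified. The places above infinity have degree one.
\item[(F3)] There is a single place $\fP$ above $T$. It has degree $N$, and $\sigma f\equiv f^h\pmod{\fP}$ for all $f\in\cO$.
\item[(F4)] A monic prime $P\equiv1\pmod M$ splits into $N$ places of degree $\deg P$, which $\sigma$ permutes cyclically.
\end{itemize}

We also need many primes as in (F4). Let $\Lambda$ be the von Mangoldt function on monic polynomials. For a nonprincipal character $\chi$ modulo $M$, Weil's theorem gives $|\sum_{\deg G=k}\Lambda(G)\chi(G)|\le(\ell-1)h^{k/2}$ \cite[Ch.~4]{rosen}. The principal character contributes at least $h^k-\ell$, and proper prime powers contribute at most $2h^{k/2}$. By orthogonality, the number of monic primes $P\equiv1\pmod M$ of degree $k=6\ell$ is at least
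\[
\frac{1}{6\ell}\Bigl(\frac{Q^6}{N}-(\ell+2)Q^3\Bigr)\ge Q^3.
\]
Fix $r$ distinct such primes $P_0,\dots,P_{r-1}$, and fix a place $\fp_i$ above each $P_i$. Put $\fp_{i,j}=\sigma^{-j}\fp_i$. Since $2m\le N$, the places $\fp_{i,j}$ with $0\le i<r$ and $0\le j<2m$ are distinct. Each has degree $6\ell$, and
\begin{equation}\label{eq:shift}
v_{\fp_{i,j'}}(\sigma^jf)=v_{\fp_{i,j+j'}}(f).
\end{equation}

Let $(T)_\infty$ be the pole divisor of $T$, which has degree $N$. For an integer $s\ge0$, let $\cO(s)\subset\cO$ be the Riemann--Roch space of $s(T)_\infty$. These spaces are stable under $\sigma$, and $\cO(s)\cO(s')\subset\cO(s+s')$. Since principal divisors have degree zero,
\begin{equation}\label{eq:zeros}
\text{for nonzero }f\in\cO(s),\text{ the divisor }(f)+s(T)_\infty\text{ is effective and has degree }Ns.
\end{equation}

\begin{lemma}\label{lem:basis}
For every $D\ge1$ there is a subspace $V_D\subset\cO(D+\ell-1)$ of dimension $ND$.
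\end{lemma}

\textit{Proof:} Fix an absolute value at an infinite place, and let $\lambda'$ be a conjugate of $\lambda$ of largest absolute value. If $|\lambda'|^{h-1}>|T|>1$, then the conjugate $\sigma\lambda'=(\lambda')^h+T\lambda'$ is larger still, which is impossible. So every conjugate has absolute value at most $|T|^{1/(h-1)}$.

For $0\le k<N$ with base-$h$ digits $k_0,\dots,k_{\ell-1}$, put $\omega_k=\prod_j(\sigma^j\lambda)^{k_j}$. The bound just proved gives $\omega_k\in\cO(\ell)$. By (F3), $\omega_k\equiv\lambda^k\pmod\fP$. By (F1) and (F3), these $N$ residues are linearly independent over $\F_h$. Hence the functions $T^a\omega_k$ with $0\le a<D$ and $0\le k<N$ are linearly independent: in a relation, divide by the lowest power of $T$ that occurs and reduce modulo $\fP$. Let $V_D$ be their span. \hfill$\blacksquare$

\subsection{Derivatives}\label{sec:deriv}

Because $F/\F_h(T)$ is separable, Hensel's lemma extends $T\mapsto T+\eta$ uniquely to an $\F_h$-algebra homomorphism $F\to F[[\eta]]$ that is the identity modulo $\eta$. Write it as $f\mapsto\sum_a(\partial_af)\eta^a$. The maps $\partial_a$ are the Hasse derivatives with respect to $T$. Put $\nabla_af=M^a\partial_af$.

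\begin{lemma}\label{lem:deriv}
Let $f\in\cO(s)$ and $a\ge0$. Then:
\begin{enumerate}
\item $\nabla_af\in\cO(s+a(\ell-1))$.
\item $v_{\fp}(\nabla_af)\ge v_{\fp}(f)-a$ at every place $\fp=\fp_{i,j}$.
\item If $s<d$ and $\nabla_af\equiv0\pmod\fP$ for all $0\le a<d$, then $f=0$.
\end{enumerate}
\end{lemma}

\textit{Proof:} Take any place of $F$, with valuation $v$ and ramification index $e$ over $\F_h(T)$. Since $e$ divides $N$, it is prime to $h$. Thus $F$ embeds in $\overline{\F}_h((\tau))$ so that $v$ is the order in $\tau$, and so that $\tau^e=T-\gamma$ for a constant $\gamma$ if the place is finite, or $\tau^{-e}=T$ if it is infinite.

In the two cases, the substitutions $\tau\mapsto\tau(1+\eta\tau^{-e})^{1/e}$ and $\tau\mapsto\tau(1+\eta\tau^{e})^{-1/e}$ send $T$ to $T+\eta$. By uniqueness they induce the homomorphism above. Hence $\partial_a$ acts on Laurent series term by term, through
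\[
\partial_a\tau^j=\binom{j/e}{a}\tau^{j-ae}\quad\text{(finite place)},\qquad
\partial_a\tau^j=\binom{-j/e}{a}\tau^{j+ae}\quad\text{(infinite place)}.
\]
The binomial coefficients are $h$-adic integers and are read modulo $h$.

At an unramified finite place, $\binom{j}{a}=0$ for $0\le j<a$. So $\partial_af$ is regular there and has valuation at least $v(f)-a$, which proves the second claim. At a place above $M$ we have $v(M)=e$, so $\nabla_af$ is regular. At an infinite place we have $v(T)=-e$ and $v(M)=-\ell e$, so $v(\nabla_af)\ge v(f)-a(\ell-1)e$. This proves the first claim.

At $\fP$ we may take $\tau=T$. The residue of $\partial_af$ is then the coefficient of $T^a$ in the expansion of $f$, and $M$ is a unit. The hypothesis of the third claim therefore gives $v_\fP(f)\ge d$. Since $\deg\fP=N$ and $d>s$, \eqref{eq:zeros} forces $f=0$. \hfill$\blacksquare$

\subsection{The determinant bound}\label{sec:det}

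For $0\le i<r$, define the ideal
\[
J_i=\{f\in\cO:\ v_{\fp_{i,j}}(f)\ge2d\ \text{ for }0\le j<2m\}.
\]
The next lemma is the core of the paper. It attaches to an arbitrary set $Y$ a nonzero determinant with few poles. Every coincidence modulo an ideal $J_i$ gives this determinant many zeros.

\begin{lemma}\label{lem:det}
Every $Y\subset\cO(d-1)$ with $1\le|Y|\le K$ satisfies
\[
\sum_{i=0}^{r-1}\bigl(|Y|-|Y/J_i|\bigr)\le\frac{Qh}{6}\,|Y|\,\frac{\log|Y|}{\log K}.
\]
\end{lemma}

\textit{Proof:} We first choose the monomials. By Lemma~\ref{lem:deriv}, the map
\[
f\mapsto z(f)=(\nabla_0f,\dots,\nabla_{d-1}f)\bmod\fP
\]
is injective from $Y$ to $(\cO/\fP)^d$. Fix a monomial order, and let $\mathcal E$ be the set of exponent vectors $e=(e_0,\dots,e_{d-1})$ of the monomials that are not leading monomials of polynomials vanishing on $z(Y)$. These monomials form a basis of the functions on $z(Y)$. Thus $|\mathcal E|=|Y|$, and the matrix $(z(f)^e)_{f\in Y,\,e\in\mathcal E}$ is nonsingular.

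The set $\mathcal E$ is closed under decreasing a coordinate. So each $e\in\mathcal E$ satisfies $\prod_a(e_a+1)\le|Y|\le h^m$, and each $e_a$ has a base-$h$ expansion $e_a=\sum_{j<m}e_{a,j}h^j$. Counting the integers whose digits are bounded by those of $e_a$ gives $\prod_j(e_{a,j}+1)\le e_a+1$. By concavity of the logarithm, $k\le(h-1)\log_h(k+1)$ for $0\le k\le h-1$. Therefore
\begin{equation}\label{eq:digitsum}
\sum_{a,j}e_{a,j}\le(h-1)\log_h|Y|\qquad(e\in\mathcal E).
\end{equation}

Next we lift the monomials to $\cO$, replacing $h$-th powers by $\sigma$. Put
\[
G_e(f)=\prod_{a=0}^{d-1}\prod_{j=0}^{m-1}\bigl(\sigma^j\nabla_af\bigr)^{e_{a,j}},\qquad W=\det\bigl(G_e(f)\bigr)_{f\in Y,\,e\in\mathcal E}.
\]
By (F3), $G_e(f)\equiv z(f)^e\pmod\fP$. Hence $W\ne0$. By Lemma~\ref{lem:deriv}, each function $\sigma^j\nabla_af$ lies in $\cO(d\ell)$. Together with \eqref{eq:digitsum} and \eqref{eq:zeros}, this shows that the zeros of $W$ at finite places have total degree at most
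\begin{equation}\label{eq:upperzeros}
Nd\ell\,(h-1)\,|Y|\log_h|Y|.
\end{equation}

Finally we count zeros from below. Fix $i$, and put $\delta_i=|Y|-|Y/J_i|$. Suppose that $f,f'\in Y$ are congruent modulo $J_i$. By Lemma~\ref{lem:deriv}, for $a<d$ the function $\nabla_a(f-f')$ has valuation at least $d$ at each $\fp_{i,j}$ with $0\le j<2m$. By \eqref{eq:shift}, for $a<d$ and $j<m$ the function $\sigma^j\nabla_a(f-f')$ has valuation at least $d$ at each of $\fp_{i,0},\dots,\fp_{i,m-1}$. The rows of $f$ and $f'$ are thus congruent modulo the $d$-th powers of these $m$ places.

In each class of $Y$ modulo $J_i$, subtract one row from the other rows. This produces $\delta_i$ rows that vanish to order at least $d$ at each of the $m$ places. So $W$ vanishes there to order at least $d\delta_i$. The places have degree $6\ell$ and are distinct for distinct $i$. Comparison with \eqref{eq:upperzeros} gives
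\[
6\ell\,md\sum_i\delta_i\le Nd\ell\,(h-1)\,|Y|\log_h|Y|.
\]
The lemma follows, because $N(h-1)\le Qh$ and $\log_h|Y|/m=\log|Y|/\log K$. \hfill$\blacksquare$

\begin{remark}
For $\ell=1$ the field $F$ is rational, $\sigma$ is the folding of Reed--Solomon codes, and the bound $Qh/6$ is roughly quadratic in $\log K$. Larger $\ell$ makes the Frobenius exponent $h$ much smaller than the order $N$ of $\sigma$, and the bound becomes nearly linear in $\log K$. The functions that we need are not determined by their residues modulo $\fP$. The derivatives supply the missing information. \hfill$\blacksquare$
\end{remark}

\subsection{The multiplier system}\label{sec:system}

\begin{lemma}\label{lem:system}
With the parameters \eqref{eq:params} and $n=Nd$, the ring $R=\F_h[X]/(X^n)$ contains an $(r,B,K,Qh/6)$ multiplier system.
\end{lemma}

\textit{Proof:} By (F2), expansion at an infinite place embeds $F$ in $\F_h((X))$, where $X$ is a local parameter. For $f\in\cO(s)$, the expansion of $T^{-s}f$ is a power series. Let $\iota_s(f)\in R$ be its truncation modulo $X^n$. The maps $\iota_s$ are linear, and
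\[
\iota_s(f)\,\iota_{s'}(f')=\iota_{s+s'}(ff').
\]
If $s<d$, then $Ns<n$, so $\iota_s$ is injective by \eqref{eq:zeros}.

Membership in $J_i$ imposes at most $2m\cdot2d\cdot6\ell=72mB\ell^2\le0.9\,Q\ell$ linear conditions over $\F_h$. By Lemma~\ref{lem:basis}, the space $V_\ell\cap J_i$ therefore has dimension at least $\ell(0.1\,Q-1)\ge4\ell$. It has at least $Q^4>r$ elements. So we can choose distinct nonzero functions $\theta_i\in V_\ell\cap J_i$, and these lie in $\cO(2\ell)$.

Let $V=V_{d-3\ell}\subset\cO(d-2\ell-1)$, and put
\[
t_i=\iota_{2\ell}(\theta_i),\qquad\cC=\iota_{d-2\ell-1}(V).
\]
The $t_i$ are distinct, and $\dim\cC=N(d-3\ell)=(1-1/B)n$. For nonzero $f\in V$ we have $t_i\,\iota_{d-2\ell-1}(f)=\iota_{d-1}(\theta_if)\ne0$. This is the first property in Definition~\ref{def:mult}. It also shows that
\[
t_i\cC\subset\iota_{d-1}\bigl(J_i\cap\cO(d-1)\bigr).
\]

If $Y$ lies in $\mathcal W=\iota_{d-1}(\cO(d-1))$, then \eqref{eq:defect} follows by applying Lemma~\ref{lem:det} to the preimage of $Y$. By translation it holds when $Y$ lies in any one coset of $\mathcal W$. Every $t_i\cC$ is contained in $\mathcal W$, so the defect of a general set $Y$ is the sum of the defects of its intersections with these cosets. This gives \eqref{eq:defect} for all $Y$. \hfill$\blacksquare$

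\subsection{Summary}\label{sec:summary}

\begin{theorem}\label{thm:main}
Let $h$ be a prime, let $\ell\ge1$ and $B\ge4$ be integers with $Q=h^\ell\ge80B\ell$, and let $0<\eps<1$. For every integer $r$ and every prime $p$ with
\[
Qh/\eps\le r\le Q^3,\qquad p\ge Q^{54B^3\ell Q},
\]
there is an SCB code with column weight $r$, circulant size $p$ and $c\ge p^{1-3/B}$ column groups that is $(K,\eps)$-lossless for
\[
K=h^{\lfloor Q/(80B\ell)\rfloor}.
\]
For rational $\eps$, each value $g_r(i)$ and $g_c(j)$ can be computed deterministically in time polynomial in $\log p$ and in the bit length of $\eps$.
\end{theorem}

\textit{Proof:} Apply Theorem~\ref{thm:transfer} to the system of Lemma~\ref{lem:system}. We have $4\Delta/\eps\le Qh/\eps\le r$. To check \eqref{eq:pbound}, note that $n\le3B\ell Q\le Q^2$ and $\nu\le2Bn$. Thus $B\nu\le6B^3\ell Q$ and $8\nu n\le16Bn^2\le Q^5$. Also $h^2\le Q^2$ and $1/\eps\le Q^2$. The right side of \eqref{eq:pbound} is therefore at most $Q^{54B^3\ell Q}$.

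It remains to describe the computation. Since $Q\le\log p$, it suffices to find $\cC$ and the $t_i$ in time polynomial in $Q$. The polynomials $M$ and $P_i$ are found by exhaustive search. A place $\fp_i$ corresponds to a nonzero root of $C_M$ modulo $P_i$. The derivative of $C_M(Z)$ in $Z$ is $M$, so this root lifts modulo $P_i^{2d}$. Using $\sigma^j\lambda=C_{T^j}(\lambda)$, membership in $J_i$ becomes an explicit linear system on $V_\ell$.

For the expansion at infinity, write $M=T^\ell+\sum_{j<\ell}M_jT^j$ and set $T=-X^{1-h}$. Solve
\[
\rho_j=\rho_j^h-X^{h-1}\rho_{j+1}\quad(0\le j<\ell),\qquad\rho_\ell=-\sum_{j<\ell}M_j\rho_j,
\]
in $\F_h[[X]]$ by iteration from $(\rho_0,\dots,\rho_{\ell-1})=(1,0,\dots,0)$. Each iteration gains at least one coefficient. Then $C_T(\rho_j/X)=\rho_{j+1}/X$, so $\rho_0/X$ is a nonzero root of $C_M$. It has a simple pole, and so $\lambda\mapsto\rho_0/X$ is an expansion of the required kind.

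Finally, the base-$h$ digits of $j$ specify the elements $z_{\beta,u}$ of \eqref{eq:column} in a basis of $\cC$, and this determines $g_c(j)$. \hfill$\blacksquare$

\section{Theoretical results for absorbing sets}\label{sec:abs}

This section specializes Theorem~\ref{thm:main}. Fix $0<\delta<1$, put $B=\lceil3/\delta\rceil$, and take $\eps=1/5$. Any fixed smaller $\eps$ works in the same way. By Lemma~\ref{lem:conseq}, a $(K,\eps)$-lossless code has $a_{\min},s_{\min},d_{\min}>K$ and corrects $K/2$ errors by serial bit flipping. The word \emph{explicit} refers to the last sentence of Theorem~\ref{thm:main}.

\subsection{Growth with the column weight}

\begin{corollary}\label{cor:r}
There are constants $\kappa,C>0$, depending only on $\delta$, with the following property. For every $r\ge C$ and every prime $p\ge2^{Cr\log^2r}$, there is an explicit SCB code with column weight $r$ and $c\ge p^{1-\delta}$ column groups that is $(K,1/5)$-lossless with $K\ge2^{\kappa r/\log r}$.
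\end{corollary}

\textit{Proof:} Take $h=2$, and let $Q=2^\ell$ satisfy $10Q\le r<20Q$. For large $r$ we have $Q\ge80B\ell$ and $r\le Q^3$. Theorem~\ref{thm:main} requires $\log p\ge54B^3\ell^2Q$, which is $O(r\log^2r)$. It gives $\log K\ge Q/(160B\ell)=\Omega(r/\log r)$. \hfill$\blacksquare$

\subsection{Growth with the length}

\begin{corollary}\label{cor:p}
For every $0<\alpha<1$ there is a constant $\kappa=\kappa(\alpha,\delta)>0$ with the following property. For every sufficiently large prime $p$, there is an explicit SCB code with column weight $r=\lfloor(\log p)^{1+\alpha}\rfloor$ and $c\ge p^{1-\delta}$ column groups that is $(K,1/5)$-lossless with $K\ge p^\kappa$.
\end{corollary}

\textit{Proof:} Take $\ell=\lceil1/\alpha\rceil$, and let $h$ be the largest prime for which $Q=h^\ell$ satisfies $54B^3\ell\,Q\log Q\le\log p$. By Bertrand's postulate, $Q\log h=\Theta(\log p)$. Hence $Q=\Theta(\log p/\log\log p)$, and for large $p$ we have $Q\ge80B\ell$ and
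\[
5Qh\le5Q^{1+\alpha}\le r\le Q^3.
\]
Theorem~\ref{thm:main} gives $\log K\ge Q\log h/(160B\ell)=\Omega(\log p)$. \hfill$\blacksquare$

The codes of Corollary~\ref{cor:p} have length at least $p^{2-\delta}$, only $p^{1+o(1)}$ checks, and girth at least 6. By Lemma~\ref{lem:upper}, any circulant-based code with $c>r$ and $a_{\min}\ge p^\kappa$ needs $r=\Omega(\log p/\log\log p)$.

\subsection{The optimum for given $r$ and $p$}

\begin{corollary}\label{cor:opt}
Let $p$ be prime, let $r\le(\log p)^2$, and put $L=\min\{r,\log p\}$. Let $a^*(r,p)$ be the largest value of $a_{\min}$ among SCB codes with column weight $r$, circulant size $p$ and $c\ge p^{1-\delta}$. There is a constant $\kappa=\kappa(\delta)>0$ such that, for all sufficiently large $L$,
\[
\frac{\kappa L}{\log^3L}\le\log a^*(r,p)\le2L\log L.
\]
The same bounds hold for $s_{\min}$ and $d_{\min}$. They also hold if the maximum is taken over all circulant-based codes with $c\ge p^{1-\delta}$.
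\end{corollary}

\textit{Proof:} For large $L$ we have $c>r$, so the upper bound follows from Lemma~\ref{lem:upper}. For the lower bound take $h=2$. Let $\ell$ be the largest integer for which $Q=2^\ell$ satisfies both $10Q\le r$ and $54B^3\ell^2Q\le\log p$. Then $\ell\le\log L$, and by maximality either $r<20Q$ or $\log p<108B^3(\ell+1)^2Q$. In both cases $Q=\Omega(L/\log^2L)$, and for large $L$ we have $Q\ge80B\ell$ and $r\le Q^3$. Theorem~\ref{thm:main} gives $\log K\ge Q/(160B\ell)=\Omega(L/\log^3L)$. \hfill$\blacksquare$

\begin{remark}
The fraction of deleted columns can be reduced further, since $B$ may grow with $p$ in Theorem~\ref{thm:main}. Fix $0<\gamma<1/4$, and take $h=2$, $B=\lceil(\log p)^\gamma\rceil$, $Q$ as large as the theorem allows, and $r=10Q$. This gives $r\le\log p$, $c=p^{1-o(1)}$ and $\log a_{\min}\ge(\log p)^{1-4\gamma-o(1)}$. \hfill$\blacksquare$
\end{remark}

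\section{Discussion}\label{sec:disc}

The construction needs shortening in two places. The subspace $\cC$ has rate below one, and the digits of the column labels are kept small to prevent carries. We do not know whether the bounds hold for unshortened codes, with $c=p$, at comparable circulant sizes. A polylogarithmic factor also remains between the two sides of Corollary~\ref{cor:opt}.

The results are asymptotic. The constants in Theorem~\ref{thm:main} are far too large for the lengths considered in \cite{WDW}, where case analysis and search remain the appropriate tools. The decoding guarantee concerns serial bit flipping, whose frame error rate on the binary symmetric channel vanishes to order greater than $K/2$ in the crossover probability. We make no claim about a particular quantized sum-product decoder.

\section{Conclusion}\label{sec:concl}

An explicit choice of rows and of $p^{1-\delta}$ columns removes from an SCB code every absorbing set up to a size that is nearly exponential in $\min\{r,\log p\}$. No circulant-based design can improve the exponent by more than a polylogarithmic factor. With column weight slightly above logarithmic, every absorbing set up to a fixed power of the length is removed. The proof does not enumerate configurations, since one determinant bounds the expansion of all small sets at once. Extending the result to unshortened codes is the main remaining problem.

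\end{document}
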